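\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\cp}{\mathfrak{c}_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Optimal jump inequalities]{Optimal constants in dimension-free\\ jump inequalities for convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

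\begin{abstract}
We show that the best constant in the $L^p$ jump inequality for dyadic averages over a centered convex body is comparable to $p^{3/2}/(p-1)$, uniformly in the exponent $1<p<\infty$, the dimension and the body. The same bound holds with the supremum over the size of the jumps inside the norm. This sharpens the main dimension-free theorem of Mirek, Stein, and Zorin-Kranich. The upper bound extends to lacunary sequences of log-concave measures and to sets of dilations of dimension less than $2/3$.
\end{abstract}

\maketitle

\section{Introduction}

Jump inequalities measure how often a family of averages can oscillate by a given amount. They entered harmonic analysis with \cite{Bou89} and were developed systematically in \cite{JSW}. Mirek, Stein, and Zorin-Kranich \cite{MSZ} proved that dyadic averages over symmetric convex bodies satisfy such inequalities on every $L^p$, $1<p<\infty$, with constants independent of the dimension. In this paper we find the order of the best constant, and we prove the inequality in a stronger form.

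Let $a$ be a complex function on a subset of $\R$. The jump counting function $N_\lambda(a)$ is the supremum of all $n$ for which there are $t_0<\dots<t_n$ with $|a(t_i)-a(t_{i-1})|\ge\lambda$ for every $i$. The $r$-variation $V^r(a)$ is the supremum of the $\ell^r$ norms of such sequences of increments, over all $t_0<\dots<t_n$. For a family of functions on $\R^d$ one sets
\[
J^p_2((f_t)_t):=\sup_{\lambda>0}\big\|\lambda N_\lambda((f_t)_t)^{1/2}\big\|_{L^p}.
\]
We will estimate the \emph{weak $2$-variation}
\[
V^{2,\infty}(a):=\sup_{n\ge1}\ \sup_{s_1<t_1\le s_2<\dots\le s_n<t_n}\ n^{-1/2}\sum_{i=1}^n|a(t_i)-a(s_i)|.
\]
It is a seminorm, and the $i$-th largest increment in such a sum is at most $i^{-1/2}V^{2,\infty}(a)$. Hence, for $r>2$,
\begin{equation}\label{eq:compare}
\sup_{\lambda>0}\lambda N_\lambda(a)^{1/2}\le V^{2,\infty}(a)\le V^2(a),\qquad
V^r(a)\le\Big(\frac r{r-2}\Big)^{1/r}V^{2,\infty}(a).
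\end{equation}

Our results are the following.
\begin{enumerate}
\item The optimal dimension-free bound for $J_2^p$ and for $V^{2,\infty}$ of dyadic averages over every centered convex body, see Theorem~\ref{thm:dyadic}.
\item The same upper bound when the body, or more generally a log-concave measure, changes with the scale, see Theorem~\ref{thm:sequence}.
\item The same upper bound for some non-lacunary sets of dilations, see Theorem~\ref{thm:thin}.
\end{enumerate}

The notation $\lesssim$ and $\simeq$ hides \emph{absolute} constants, in particular independent of $p$ and $d$, unless a subscript is added. We put $p'=p/(p-1)$ and
\[
\cp:=\frac{p^{3/2}}{p-1}\simeq\max(\sqrt p,\,p').
\]

\subsection{Dyadic averages}
Let $G\subset\R^d$ be a bounded open convex set with barycenter at the origin. We call $G$ a \emph{centered convex body}; symmetric bodies are examples. Define
\[
\calA^G_tf(x):=|G|^{-1}\int_Gf(x-ty)\,dy,\qquad t>0.
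\]

For symmetric $G$, dimension-free bounds for the maximal function were obtained by Bourgain \cite{Bou86a,Bou86b} and Carbery \cite{Car}. They hold for $p>3/2$, and for $p>1$ if $t$ is dyadic. For unrestricted $t$ the range $p>1$ was reached for $\ell^q$ balls in \cite{Mul,Bou14}, and recently for unconditional bodies in \cite{MNSW}. Variational estimates with $r>2$ appeared in \cite{BMSW}. The main theorem of \cite{MSZ} is the endpoint inequality
\[
J_2^p((\calA^G_{2^k}f)_{k\in\Z})\le C_p\|f\|_{L^p},\qquad 1<p<\infty.
\]
Its proof interpolates a Fourier decay estimate and bootstraps. The resulting bound has order $\max(p,p')^2$ even before the Littlewood--Paley constants are counted.

\begin{theorem}\label{thm:dyadic}
Let $d\ge1$, let $G\subset\R^d$ be a centered convex body, and let $1<p<\infty$. Then
\begin{equation}\label{eq:main}
\big\|V^{2,\infty}(\calA^G_{2^k}f:k\in\Z)\big\|_{L^p}\lesssim\cp\|f\|_{L^p}.
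\end{equation}
Conversely, for every such $d$, $G$ and $p$,
\begin{equation}\label{eq:lower}
\sup_{\|f\|_{L^p}=1}J_2^p((\calA^G_{2^k}f)_{k\in\Z})\gtrsim\cp.
\end{equation}
\end{theorem}

By \eqref{eq:compare}, the best constants in both inequalities are therefore comparable to $\cp$. Moreover, the $r$-variation has norm $O(\cp\sqrt{r/(r-2)})$, and the dyadic maximal function has norm $O(1/(p-1))$ for $1<p\le2$. Summing \eqref{eq:main} over even integers $p$ gives an absolute $c>0$ such that
\[
\int_{\R^d}\Big(\exp\Big(c\sup_{\lambda>0}\lambda^2N_\lambda(\calA^G_{2^k}f:k\in\Z)\Big)-1\Big)\le\|f\|_{L^2}^2\qquad\text{if }|f|\le1.
\]
Thus the number of jumps of a bounded function has exponential tails at a dimension-free rate.

\subsection{Other families of averages}
A \emph{log-concave measure} will mean a probability measure with a log-concave density. It is \emph{centered} if its mean is zero, and \emph{isotropic} if in addition its covariance matrix is $I$. Symmetric matrices are ordered as quadratic forms.

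\begin{theorem}\label{thm:sequence}
Let $(\mu_k)_{k\in\Z}$ be centered log-concave measures on $\R^d$ with $\Cov\mu_{k+1}\ge2\Cov\mu_k$. Then for $1<p<\infty$ we have
\[
\big\|V^{2,\infty}(\mu_k*f:k\in\Z)\big\|_{L^p}\lesssim\cp\|f\|_{L^p}.
\]
\end{theorem}

\begin{theorem}\label{thm:thin}
Let $0\le\alpha<2/3$ and $B\ge1$. Suppose that, for all $k\in\Z$ and $l\ge0$, the set $E\subset(0,\infty)$ meets at most $B2^{\alpha l}$ of the dyadic intervals of length $2^{k-l}$ contained in $[2^k,2^{k+1})$. Then for every centered convex body $G\subset\R^d$ and $1<p<\infty$ we have
\[
\big\|V^{2,\infty}(\calA^G_tf:t\in E)\big\|_{L^p}\lesssim_{\alpha,B}\cp\|f\|_{L^p}.
\]
\end{theorem}

For example, $E$ may be the union of all dyadic dilates of the middle-thirds Cantor set in $[1,2]$. It is natural to ask whether $E=(0,\infty)$ is allowed with the same constant $\cp$. We have not been able to prove or disprove this. The exponent $2/3$ comes from Proposition~\ref{prop:dilation}.

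The proofs replace Fourier decay by estimates of a Hellinger-type distance in terms of entropy, whose exponents do not deteriorate as $p\to1$. The main step, Proposition~\ref{prop:dilation}, shows that a log-concave measure is H\"older continuous under dilation in this sense. It uses the moment map \cite{BB,CK,Kla}, whose Hessian is a Stein kernel by an observation of Fathi \cite{Fat19}. The comparison with a Gaussian of frozen covariance is in the spirit of \cite{FP}. In Proposition~\ref{prop:noise} we apply this step to the conditional measures of Eldan's stochastic localization \cite{Eld}. There we also use the recently proved Kannan--Lov\'asz--Simonovits (KLS) inequality \cite{BKL,BK}. As in \cite{JSW,MSZ}, the averages are finally compared with a martingale through a square function.

Appendix~\ref{sec:moment} collects the facts about the moment map, and Appendix~\ref{sec:gauss} treats Gaussian averages.

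\section{An entropy approach to jump inequalities}

\subsection{Preliminaries}
Let $Z$ be a standard Gaussian vector in $\R^d$. We write $\gamma_\Sigma$ for the law of $\Sigma^{1/2}Z$, and put $P_\Sigma f=\gamma_\Sigma*f$ and $P_s=P_{sI}$. The law of a random vector $Y$ is $[Y]$, and $D_t[Y]:=[tY]$. Repeated coordinate indices are summed, and $|\cdot|$ is the Euclidean or Hilbert--Schmidt norm.

Fix $q\in[1,2]$; all estimates are uniform in $q$. A function $u$ is \emph{admissible} if $\inf u>0$ and $u-c\in L^2\cap L^\infty$ for a constant $c>0$. It is \emph{smooth admissible} if, in addition, its derivatives of all orders are in $L^2$. This holds for $P_\Sigma u$ whenever $u$ is admissible and $\Sigma>0$. Define
\begin{gather*}
F_c(v):=\int_c^v(v-s)s^{q-2}\,ds,\qquad \calE(u):=\int F_c(u),\qquad \rho(u,v):=\|u^{q/2}-v^{q/2}\|_{L^2},\\
\|g\|_u^2:=\int|g|^2u^{q-2},\qquad \calI(u):=\int(\nabla u\otimes\nabla u)\,u^{q-2}.
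\end{gather*}
For $q=1$ these include the entropy, the Hellinger distance and the Fisher information matrix; see \cite{Cha} for such functionals in general.

The function $(a,b)\mapsto b^2a^{q-2}$ is convex on $(0,\infty)\times\R$, and $\rho(u,v)\simeq\|u-v\|_{u+v}$. For random functions, Jensen's inequality therefore gives
\begin{equation}\label{eq:jensen}
\|\E g\|_{\E u}^2\le\E\|g\|_u^2,\qquad \rho(\E u,\E v)^2\lesssim\E\rho(u,v)^2.
\end{equation}
In particular, convolution with a probability measure decreases $\calE$ and $\calI$, and increases $\rho$ by at most an absolute factor. The chain rule gives
\begin{equation}\label{eq:path}
\rho(u_0,u_1)\le\int_0^1\|\partial_tu_t\|_{u_t}\,dt.
\end{equation}
Apply this to translates of a smooth admissible $u$ and use \eqref{eq:jensen}. For any jointly defined random vectors $Y,Y'$ we obtain
\begin{equation}\label{eq:coupling}
\rho([Y]*u,[Y']*u)^2\lesssim\sup_{|\theta|=1}\E\langle Y-Y',\theta\rangle^2\cdot\tr\calI(u).
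\end{equation}

For a vector field $w$, a symmetric matrix field $H$, and $\Sigma>0$ we have
\begin{equation}\label{eq:gauss}
\begin{aligned}
\|\Div P_\Sigma w\|_{P_\Sigma u}^2&\le\|\Sigma^{-1/2}w\|_u^2,\\
\|\partial_a\partial_bP_\Sigma H_{ab}\|_{P_\Sigma u}^2&\le2\|\Sigma^{-1/2}H\Sigma^{-1/2}\|_u^2.
\end{aligned}
\end{equation}
Indeed, we may assume $\Sigma=I$. The functions on the left are then $\E\langle w(\cdot+Z),Z\rangle$ and $\E\langle H(\cdot+Z),Z\otimes Z-I\rangle$. Apply \eqref{eq:jensen}, translate by $Z$, and take the expectation.

For smooth admissible $u$ and $\Sigma\ge0$ put
\[
\phi(\Sigma)=\phi_u(\Sigma):=\calE(u)-\calE(P_\Sigma u).
\]
This function is continuous, and it has bounded continuous first and second derivatives on positive definite matrices. Integration by parts and the monotonicity of $\calI$ give
\begin{equation}\label{eq:derivatives}
d\phi(\Sigma)[A]=\tfrac12\tr\big(A\,\calI(P_\Sigma u)\big),\qquad
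d^2\phi(\Sigma)[A,A']\le0\quad\text{for }A,A'\ge0.
\end{equation}
So $\phi$ is increasing, and concave in positive semidefinite directions. Consequently,
\begin{equation}\label{eq:concave}
\tr\big(\Sigma\,\calI(P_\Sigma u)\big)\le2\phi(\Sigma),\qquad
\E\phi(A)\le(1+b)\phi(\Sigma)\quad\text{if }A\ge0,\ \E A\le b\Sigma.
\end{equation}
The second inequality follows from the first and from $\phi(A)\le\phi(\Sigma+A)\le\phi(\Sigma)+d\phi(\Sigma)[A]$.

\subsection{Preparatory estimates}

\begin{proposition}\label{prop:dilation}
Let $\mu$ be a centered log-concave measure, let $u$ be smooth admissible, and let $0<h\le1$. Then
\[
\rho(\mu*u,\,D_{1+h}\mu*u)^2\lesssim h^{2/3}\phi_u(\Cov\mu).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:coupling}, both sides are continuous under convergence of $\mu$ in the quadratic Wasserstein distance. We may convolve $\mu$ with a narrow Gaussian, restrict it to a large ball, normalize and recenter. Thus we may assume that $\mu$ is regular in the sense of Appendix~\ref{sec:moment}. We use the notation $\psi,\zeta,Y,\tau,\Gamma,L$ and Lemma~\ref{lem:moment} from there.

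\emph{Step 1.} We claim that for every $s>0$,
\begin{equation}\label{eq:key}
\frac s2\,\E\tr\big(\Gamma\,\calI(P_{s\tau}u)\big)\le\E\phi(s\tau).
\end{equation}
Let $b$ be a symmetric bilinear form on symmetric matrices which is non-positive on pairs of positive semidefinite matrices. Given a symmetric $T$, diagonalize simultaneously: $\tau=\sum_iE_i$ and $T=\sum_it_iE_i$, with $E_i\ge0$ of rank one. Then $T\tau^{-1}T=\sum_it_i^2E_i$, so
\[
b(T,T)-b(\tau,T\tau^{-1}T)=-\frac12\sum_{i,j}(t_i-t_j)^2b(E_i,E_j)\ge0.
\]
We apply this to $b=d^2\phi(r\tau)$ and $T_m=(\tau^{-1/2})_{ma}\partial_a\tau$. The symmetry of the third derivatives of $\psi$ gives $\sum_mT_m\tau^{-1}T_m=\Gamma$. By the chain rule, \eqref{eq:derivatives} and $L\tau\ge\Gamma-\tau$,
\begin{align*}
L\big(\phi(r\tau)\big)&=r\,d\phi(r\tau)[L\tau]+r^2\sum_md^2\phi(r\tau)[T_m,T_m]\\
&\ge r\,d\phi(r\tau)[\Gamma-\tau]+r^2d^2\phi(r\tau)[\tau,\Gamma]\\
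&=r\,\partial_r\big(r\,d\phi(r\tau)[\Gamma]-\phi(r\tau)\big).
\end{align*}
Hence the bounded $C^2$ function $g=\int_0^s\phi(r\tau)\,dr/r$ satisfies
\[
Lg\ge s\,d\phi(s\tau)[\Gamma]-\phi(s\tau).
\]
The right-hand side is bounded below, so $\E Lg\le0$ by Lemma~\ref{lem:moment}. This proves \eqref{eq:key}.

\emph{Step 2.} For $t>0$ and $s\ge0$ define
\[
U(t,s)(x):=\E\big[(P_{s\tau}u)(x-tY)\big].
\]
Then $U(t,0)=D_t\mu*u$, and
\[
\partial_sU=\tfrac12\E[\psi_{ab}(\partial_a\partial_bP_{s\tau}u)(x-tY)],\qquad
\partial_tU=-\E[\psi_i(\partial_iP_{s\tau}u)(x-tY)].
\]
In the second expression we integrate by parts in $\zeta$, using \eqref{eq:ibp}. The derivative falls on $Y$ or on $\tau$, and we obtain
\[
\partial_tU-2t\,\partial_sU=-\frac s2\,\E\big[\psi_{abi}(\partial_a\partial_b\partial_iP_{s\tau}u)(x-tY)\big].
\]
Let $0<s\le4$ and $v=P_{s\tau/2}u$. Use \eqref{eq:jensen}, and then \eqref{eq:gauss} with $\Sigma=s\tau/2$, $w=\tau\nabla v$ and $H_{ab}=\psi_{abi}\partial_iv$. This gives the first inequality in each of the following lines:
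\begin{align*}
\|\partial_sU\|_U^2&\lesssim s^{-1}\E\tr(\tau\calI(v))\lesssim s^{-2}\phi(\Cov\mu),\\
\|\partial_tU-2t\,\partial_sU\|_U^2&\lesssim\E\tr(\Gamma\calI(v))\lesssim s^{-1}\phi(\Cov\mu).
\end{align*}
The second inequalities follow from \eqref{eq:concave}, \eqref{eq:key} and $\E\tau=\Cov\mu$.

\emph{Step 3.} Put $\sigma=h^{2/3}/2$ and $\sigma'=\sigma+2h+h^2\le7\sigma$. Join $(t,s)=(1,0)$ to $(1+h,0)$ by three arcs. First follow $t^2+s=1$ up to $s=\sigma$. Then keep $t$ fixed and increase $s$ to $\sigma'$. Finally follow $t^2+s=(1+h)^2$ down to $s=0$. Throughout, $t\ge2^{-1/2}$, and on the two parabolas the derivative of $U$ in $s$ is $\partial_sU-(2t)^{-1}\partial_tU$. By \eqref{eq:path} and Step 2,
\[
\rho(U(1,0),U(1+h,0))\lesssim\Big(\sqrt{\sigma'}+\frac h\sigma\Big)\phi(\Cov\mu)^{1/2}\lesssim h^{1/3}\phi(\Cov\mu)^{1/2}.\qedhere
\]
\end{proof}

We now use the KLS inequality \cite[Theorem 1.1]{BKL}, see also \cite{BK}. It states that there is an absolute constant $C_P$ such that
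\begin{equation}\label{eq:kls}
\operatorname{Var}_\mu(w)\le C_P\int|\nabla w|^2\,d\mu
\end{equation}
for every isotropic log-concave $\mu$ and every locally Lipschitz $w\in L^2(\mu)$.

\begin{proposition}\label{prop:noise}
Let $\mu$ be an isotropic log-concave measure, let $u$ be smooth admissible, and let $0<\eps\le1$. Then
\[
\rho(\mu*u,\,\mu*P_\eps u)^2\lesssim\eps^{1/4}\big(\phi_u(I)+\eps\tr\calI(u)\big).
\]
\end{proposition}

\begin{proof}
Let $X$ have law $\mu$ and be independent of $Z$. For $0<\delta\le1$ put $\Theta=\delta X+Z$ and $a=\E[X\mid\Theta]$. We first show that
\begin{equation}\label{eq:barycenter}
\E\langle a-\delta Z,\theta\rangle^2\lesssim\delta^4\qquad\text{for }|\theta|=1.
\end{equation}
The argument iterates Stein kernels, as in \cite{Fat21}. Let $g\in L^2(\mu)$ have mean zero. By \eqref{eq:kls} and the Riesz representation theorem, there is a vector field $v$ such that $\int|v|^2d\mu\le C_P\int g^2d\mu$ and
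\[
\int gw\,d\mu=\int\langle v,\nabla w\rangle\,d\mu\qquad\text{for all smooth Lipschitz }w.
\]
Take $g(y)=\langle y,\theta\rangle$. Testing with linear $w$ gives $\int v\,d\mu=\theta$. Apply the same construction to each $v_i-\theta_i$, obtaining vector fields $(H_{ij})_j$ with $\int|H|^2d\mu\le C_P^2$. For $\chi\in C_c^\infty(\R^d)$, these identities and Gaussian integration by parts give
\begin{align*}
\E\big[\langle X-\delta Z,\theta\rangle\chi(\Theta)\big]
&=\delta\,\E\langle v(X)-\theta,\nabla\chi(\Theta)\rangle
=\delta^2\,\E\big[H_{ij}(X)\,\partial_i\partial_j\chi(\Theta)\big]\\
&=\delta^2\,\E\big[\langle H(X),Z\otimes Z-I\rangle\chi(\Theta)\big].
\end{align*}
Thus $\E[\langle X-\delta Z,\theta\rangle\mid\Theta]$ has $L^2$ norm at most $\sqrt2C_P\delta^2$. Since $\E[Z\mid\Theta]=Z+\delta(X-a)$, we have
\[
a-\delta Z=\E[X-\delta Z\mid\Theta]+\delta^2(X-a),
\]
and \eqref{eq:barycenter} follows.

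The conditional law of $X-a$ given $\Theta$ is centered and log-concave, and the expectation of its covariance is at most $I$. Apply Proposition~\ref{prop:dilation} to this law, translate by $a$, and average using \eqref{eq:jensen} and \eqref{eq:concave}. For $0<h\le1$ this yields
\[
\rho\big(\mu*u,\,[X+h(X-a)]*u\big)^2\lesssim h^{2/3}\phi(I).
\]
By \eqref{eq:coupling} and \eqref{eq:barycenter},
\[
\rho\big([X+h(X-a)]*u,\,[(1+h)X-h\delta Z]*u\big)^2\lesssim h^2\delta^4\tr\calI(u).
\]
The last function is $P_{h^2\delta^2}(D_{1+h}\mu*u)$. By Proposition~\ref{prop:dilation} and \eqref{eq:jensen}, its squared distance from $P_{h^2\delta^2}(\mu*u)$ is $O(h^{2/3}\phi(I))$. Choose $h=\eps^{3/8}$ and $\delta=\eps^{1/8}$, and use the triangle inequality.
\end{proof}

\subsection{Square functions for small exponents}\label{sec:small}
For the rest of this section let $(\mu_k)$ be a finite sequence of centered log-concave measures whose covariances satisfy $\Sigma_{k+1}\ge2\Sigma_k$. We compare it with a sequence $(\nu_k)$ of one of two types:
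\begin{enumerate}
\item[(G)] $\nu_k=\gamma_{\Sigma_k}$, in which case we set $h=1$;
\item[(D)] $\nu_k=D_{1+h_k}\mu_k$, where $0\le h_k\le h$ and $0<h\le1$.
\end{enumerate}
Write $\ell(\eps)=1+|\log\eps|$, $\beta=h^{1/3}\ell(h)^3$ and $P^k_s=P_{s\Sigma_k}$. For admissible $u$ and $\eps>0$ put
\[
\Lambda_{k,\eps}(u):=\calE\big(P^k_{\min(\eps,1)/2}u\big)-\calE\big(P^k_{8\max(\eps,1)}u\big)\ge0.
\]
Since $\Sigma_{k+m}\ge2^m\Sigma_k$, these differences telescope along residue classes modulo a suitable $m\lesssim\ell(\eps)$. Hence
\begin{equation}\label{eq:telescope}
\sum_k\Lambda_{k,\eps}(u)\lesssim\ell(\eps)\calE(u).
\end{equation}

\begin{lemma}\label{lem:scale}
Let $u$ be admissible, $\kappa\in\{\mu_k,\nu_k\}$, and $\min(\eps,1)\le s\le2\max(\eps,1)$. With $\Lambda=\Lambda_{k,\eps}(u)$ we have:
\begin{enumerate}
\item[(a)] $\rho(\kappa*P^k_su,\kappa*P^k_{2s}u)^2\lesssim s^{1/4}\Lambda$ if $s\le1$;
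\item[(b)] $\rho(\kappa*P^k_su,P^k_su)^2\lesssim s^{-1}\Lambda$;
\item[(c)] $\rho(P^k_su,P^k_{2s}u)^2\lesssim\Lambda$;
\item[(d)] $\rho(\mu_k*P^k_su,\nu_k*P^k_su)^2\lesssim h^{2/3}\Lambda$ in case \textup{(D)}.
\end{enumerate}
\end{lemma}

\begin{proof}
A linear change of variables multiplies $\rho^2$ and $\calE$ by the same factor. So we may assume $\Sigma_k=I$, and then $\Cov\kappa=bI$ with $1\le b\le4$. For $v=P_su$ we have $\phi_v(4I)\le\Lambda$. We also have $s\tr\calI(v)\le4\Lambda$, by \eqref{eq:concave} applied to $P_{s/2}u$. Now (a) follows from Proposition~\ref{prop:noise} after rescaling, (b) and (c) from \eqref{eq:coupling}, and (d) from Proposition~\ref{prop:dilation}.
\end{proof}

\begin{proposition}\label{prop:small}
For $1<p\le2$ and $0\le f\in C_c^\infty(\R^d)$ we have
\[
\sum_k\big\|(\mu_k*f)^{p/2}-(\nu_k*f)^{p/2}\big\|_{L^2}^2\lesssim\beta^2p'\|f\|_{L^p}^p.
\]
\end{proposition}

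\begin{proof}
Take $q=p$, $u=c+f$ with $c>0$, and $\eps_j=2^{-j}h^3$. Since $F_c(c+f)\le f^p/(p(p-1))$, we have $\calE(u)\le p'\|f\|_{L^p}^p$. For both $\mu_k$ and $\nu_k$, pass from $u$ to $P^k_{\eps_0}u$ through the functions $P^k_{\eps_j}u$, using Lemma~\ref{lem:scale}(a). At $\eps_0$ use part (b) in case (G) and part (d) in case (D). This gives
\[
\rho(\mu_k*u,\nu_k*u)\lesssim h^{1/3}\sum_{j\ge0}2^{-j/8}\Lambda_{k,\eps_j}(u)^{1/2}.
\]
Take the $\ell^2$ norm in $k$ and apply \eqref{eq:telescope}. Finally let $c\to0$ and use Fatou's lemma.
\end{proof}

\subsection{Square functions for large exponents}
We keep the setting of Section~\ref{sec:small} and put
\[
Sf:=\Big(\sum_k|\mu_k*f-\nu_k*f|^2\Big)^{1/2}.
\]
The next result is an analogue of the exponential square estimates of \cite{CWW}.

\begin{proposition}\label{prop:large}
For $2\le p<\infty$ we have $\|Sf\|_{L^p}\lesssim\beta\sqrt p\,\|f\|_{L^p}$.
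\end{proposition}

\begin{proof}
We take $q=1$, so that $F_c(v)=v\log(v/c)-v+c$. The main task is to prove that
\begin{equation}\label{eq:weighted}
\int(Sf)^2W\lesssim\beta^2\big(\calE(W)+\|f\|_{L^2}^2\big)
\end{equation}
for real $f\in L^2$ with $|f|\le1$ and admissible $W$ with $c=1$.

\emph{Step 1: modifying the weight.} Let $0<\eta\le1$, and let $\varphi\in L^2$ satisfy $0\le\varphi\le1$. For $\Lambda=\Lambda_{k,\eps}$ we claim that
\begin{equation}\label{eq:modify}
\Lambda(W(\eta+\varphi))\le3\Lambda(W)+2\int W\varphi\log(1+\varphi/\eta).
\end{equation}
The function $b(r)=F_\eta(\eta+r)+F_{3-\eta}(3-\eta-r)$ is convex on $[0,1]$, and $0\le b(r)\le2r\log(1+r/\eta)$. A direct computation gives, for $v>0$,
\[
F_\eta(v(\eta+r))+F_{3-\eta}(v(3-\eta-r))=3F_1(v)+vb(r).
\]
Put $u=W(\eta+\varphi)$ and $u'=3W-u$. For any Gaussian convolution $P$ it follows that
\[
\calE(Pu)+\calE(Pu')=3\calE(PW)+\int PW\cdot b\Big(\frac{P(W\varphi)}{PW}\Big).
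\]
By Jensen's inequality the last integral lies between $0$ and $\int Wb(\varphi)$. Subtract the identities for the two convolutions in the definition of $\Lambda$, and use $\Lambda(u')\ge0$. This proves \eqref{eq:modify}.

\emph{Step 2: one scale and one frequency.} Fix $k$ and $\eps$, and set
\[
Q=Q^k_\eps=P^k_\eps-P^k_{2\eps},\qquad g=Qf,\qquad X=X_{k,\eps}=(\mu_k-\nu_k)*Qg.
\]
Then $|g|\le2$ and $|X|\le8$. Let $K$ be the sum of the adjoints of the four operators $u\mapsto\kappa*P^k_su$, where $\kappa\in\{\mu_k,\nu_k\}$ and $s\in\{\eps,2\eps\}$. Put
\[
\delta=\delta_\eps=\min(\eps^{1/8},\eps^{-1/2},h^{1/3}),\qquad
\calD=\calD_{k,\eps}=\Lambda(W)+\int g^2\,KW.
\]
We will show that
\begin{equation}\label{eq:single}
\int X^2W\lesssim\delta^2\ell(\delta)\calD.
\end{equation}

Lemma~\ref{lem:scale} also applies to the reflected measures. Group the four adjoints into two pairs, using (a), (b) or (d) according to which term defines $\delta$. By the Cauchy--Schwarz inequality, $|\int g(v-v')|^2\le2\rho(v,v')^2\int g^2(v+v')$. Hence every admissible $u$ satisfies
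\[
\Big|\int X(u-c)\Big|\lesssim\delta\,\Lambda(u)^{1/2}\Big(\int g^2Ku\Big)^{1/2}.
\]
Apply this to $u=W(\eta+\varphi)$ and to $u=\eta W$, and subtract. By \eqref{eq:modify},
\begin{equation}\label{eq:test}
\int XW\varphi\lesssim\delta\Big(\calD+\int W\varphi\log(1+\varphi/\eta)\Big)^{1/2}\Big(\int g^2K(W(\eta+\varphi))\Big)^{1/2}.
\end{equation}

Let $A\ge1$ be a large absolute constant. First take $\eta=1$ and $\varphi=\min(X_+/(A\delta),1)$. For $m=\int W\varphi^2<\infty$, inequality \eqref{eq:test} gives $m\lesssim(\calD+m)^{1/2}\calD^{1/2}$. Hence $m\lesssim\calD$, and
\[
\int W\min(X_+,A\delta)^2\lesssim A^2\delta^2\calD.
\]
Next let $\lambda\ge A\delta$, and take $\eta=\delta^2/\lambda^2$ and $\varphi=\one_{\{X>\lambda\}}$. For $m=\int W\varphi<\infty$ we get
\[
m^2\lesssim\eta\big(\calD+m\log(1+1/\eta)\big)(\eta\calD+m).
\]
If $m>\eta\calD$, this implies $m\lesssim\eta\calD+m\eta\log(1+1/\eta)$. The last term can be absorbed when $A$ is large. So in every case $\lambda^2\int_{\{X>\lambda\}}W\lesssim\delta^2\calD$. Sum over the $O(\ell(\delta))$ values $\lambda=2^jA\delta\le8$ with $j\ge0$, and repeat the argument for $-f$. This proves \eqref{eq:single}.

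\emph{Step 3: summation over scales.} We claim that for $j\in\Z$,
\begin{equation}\label{eq:carleson}
\int_{2^j}^{2^{j+1}}\sum_k\calD_{k,\eps}\,\frac{d\eps}\eps\lesssim(1+|j|)^3\big(\calE(W)+\|f\|_{L^2}^2\big).
\end{equation}
Put $V=P^k_\eps W$. Each of the four summands $v$ of $KW$ satisfies
\[
\rho(v,V)\lesssim\ell(\eps)\Lambda(W)^{1/2}.
\]
To see this, double $s$ until it is at least $1$, using Lemma~\ref{lem:scale}(a). Then remove $\kappa$ by (b), and return to $s=\eps$ by (c). Since $v\le2V+2(\sqrt v-\sqrt V)^2$, we obtain
\[
\calD\lesssim\ell(\eps)^2\Lambda(W)+\int g^2V.
\]
The first term is summed by \eqref{eq:telescope}. For the second, consider
\[
\calB(\Sigma):=\int\Big((P_\Sigma f)^2P_\Sigma W+5F_1(P_\Sigma W)\Big)\ge0.
\]
For $|a|\le1$ and $v>0$, the Hessian of $a^2v+5F_1(v)$ dominates $v\,da^2+v^{-1}dv^2$. In particular, $\calB$ is decreasing. Normalize $\Sigma_k=I$ and put $a=P_\eps f$ and $x'=x+\sqrt\eps Z$. Then
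\[
g\sqrt V=(\mathrm{Id}-P_\eps)(a\sqrt V)+\E\big[a(x')\big(\sqrt{V(x')}-\sqrt{V(x)}\big)\big].
\]
Using $\E\|w(\cdot+\sqrt\eps Z)-w\|_{L^2}^2\le\eps\|\nabla w\|_{L^2}^2$ and $|a|\le1$, we find
\[
\int g^2V\lesssim\eps\int\Big(V|\nabla a|^2+\frac{|\nabla V|^2}V\Big)\lesssim-\eps\,\partial_\eps\calB(\eps\Sigma_k).
\]
The inequality between the outer terms does not depend on the normalization. Since $2^{j+1}\Sigma_k\le2^j\Sigma_{k+1}$, the contribution to \eqref{eq:carleson} telescopes and is $O(\calB(0))$. Finally, $W\le F_1(W)+e-1$ gives $\calB(0)\lesssim\calE(W)+\|f\|_{L^2}^2$. This proves \eqref{eq:carleson}.

By Plancherel's theorem, $\int_0^\infty(Q^k_\eps)^2\,d\eps/\eps=\log(9/8)\,\mathrm{Id}$ strongly on $L^2$. Minkowski's inequality, \eqref{eq:single}, the Cauchy--Schwarz inequality and \eqref{eq:carleson} now give
\[
\Big(\int(Sf)^2W\Big)^{1/2}\lesssim\sum_{j\in\Z}\min(h^{1/3},2^{-|j|/8})\big(\ell(h)+|j|\big)^2\big(\calE(W)+\|f\|_{L^2}^2\big)^{1/2}.
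\]
The sum over $j$ is $O(\beta)$, so \eqref{eq:weighted} holds.

\emph{Step 4: passage to $L^p$.} Let $\tilde S=S/(C\beta)$, with $C$ chosen so that the constant in \eqref{eq:weighted} for $\tilde S$ is $1$. The function $\tilde Sf$ is bounded and square integrable, so we may take $W=\exp((\tilde Sf)^2)$. This gives
\[
\int\big(\exp((\tilde Sf)^2)-1\big)\le\|f\|_{L^2}^2\qquad\text{for real $f$ with }|f|\le1.
\]
Now let $p\ge4$, and let $f\in L^p$ be real. Put $f_m=f\one_{\{2^{m-1}<|f|\le2^m\}}$ and $a_m=|\{f_m\ne0\}|$. Since $x^r\le r^{r/2}(e^{x^2}-1)$ for $x\ge0$ and $r\ge2$, we have $\|\tilde Sf_m\|_{L^r}^r\le r^{r/2}2^{mr}a_m$. Note that $\sum_m2^{-|m|/4}<12$. Chebyshev's inequality, with $r=2p$ for $m\le n$ and $r=p/2$ for $m>n$, yields
\begin{align*}
|\{\tilde Sf>12\sqrt{2p}\,2^n\}|&\le\sum_m|\{\tilde Sf_m>\sqrt{2p}\,2^{n-|m-n|/4}\}|\\
&\le\sum_{m\le n}a_m2^{3p(m-n)/2}+\sum_{m>n}a_m2^{5p(m-n)/8}.
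\end{align*}
After multiplication by $2^{np}$ and summation in $n$, the right-hand side is $O(\sum_m2^{mp}a_m)=O(2^p\|f\|_{L^p}^p)$. Thus $\|\tilde Sf\|_{L^p}\lesssim\sqrt p\,\|f\|_{L^p}$ for $p\ge4$. The case $p=2$ follows from Proposition~\ref{prop:small}, and the case $2<p<4$ by interpolation.
\end{proof}

\section{Applications}
For the upper bounds it suffices to treat finitely many parameters, by monotone convergence and, in Theorem~\ref{thm:thin}, continuity in $t$. By subadditivity and density we may then assume that $0\le f\in C_c^\infty(\R^d)$.

\subsection{Long jumps}
\begin{proof}[Proof of Theorem~\ref{thm:sequence} and of \eqref{eq:main}]
Let $S$ be the square function in case (G). Then
\[
V^{2,\infty}((\mu_k*f)_k)\le V^{2,\infty}((P_{\Sigma_k}f)_k)+2Sf.
\]
Lemma~\ref{lem:gauss} bounds the first term, and Proposition~\ref{prop:large} bounds the second for $p\ge2$.

Let $p\le2$, and put $P_*f=\sup_kP_{\Sigma_k}f$ and $M=\max(P_*f,\sup_k\mu_k*f)$. Let $H$ be the $\ell^2$ norm of the sequence $(\mu_k*f)^{p/2}-(P_{\Sigma_k}f)^{p/2}$. By Proposition~\ref{prop:small},
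\begin{equation}\label{eq:MH}
M^{p/2}\le(P_*f)^{p/2}+H,\qquad\|H\|_{L^2}^2\lesssim p'\|f\|_{L^p}^p.
\end{equation}
Since $\|P_*f\|_{L^p}\le p'\|f\|_{L^p}$ and $(p')^p\le2p'$, we get $\|M\|_{L^p}^p\lesssim p'\|f\|_{L^p}^p$. The inequality
\[
|a-b|\le2\max(a,b)^{1-p/2}|a^{p/2}-b^{p/2}|,\qquad a,b\ge0,
\]
gives $Sf\le2M^{1-p/2}H$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\|M^{1-p/2}H\|_{L^p}^p\le\|M\|_{L^p}^{p(1-p/2)}\|H\|_{L^2}^p\lesssim p'\|f\|_{L^p}^p.
\end{equation}
This proves Theorem~\ref{thm:sequence}. Taking for $\mu_k$ the uniform measure on $2^kG$ gives \eqref{eq:main}.
\end{proof}

\subsection{Short variations}
We use a dyadic chaining argument, as in \cite{LL} and \cite[Section 2.1]{MSZ}.

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Write $\calA_t=\calA_t^G$. For $t\in[2^k,2^{k+1})$ let $\pi_lt$ be the largest element of $2^{k-l}\Z$ not exceeding $t$. Each $\pi_l$ is non-decreasing, $\pi_{l-1}\pi_l=\pi_{l-1}$, and $1\le\pi_lt/\pi_{l-1}t\le1+2^{-l}$. From the expansion
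\[
\calA_tf=\calA_{\pi_0t}f+\sum_{l\ge1}(\calA_{\pi_lt}f-\calA_{\pi_{l-1}t}f)
\]
we obtain
\[
V^{2,\infty}(\calA_tf:t\in E)\le V^{2,\infty}(\calA_{2^k}f:k\in\Z)+2\sum_{l\ge1}S_l,
\]
where $S_l^2=\sum_{s\in\pi_l(E)}|\calA_sf-\calA_{\pi_{l-1}s}f|^2$.

Split $\pi_l(E)$ into at most $2B2^{\alpha l}$ subsets. Each subset should have at most one point in every $[2^k,2^{k+1})$, and should use only one parity of $k$. On each subset, the uniform measures on $(\pi_{l-1}s)G$ and $sG$ form a pair of sequences of type (D) with $h=2^{-l}$. Put $b_l=B^{1/2}2^{\alpha l/2}2^{-l/3}l^3$. These numbers are summable because $\alpha<2/3$.

For $p\ge2$, Proposition~\ref{prop:large} and the triangle inequality in $L^{p/2}$ give $\|S_l\|_{L^p}\lesssim b_l\sqrt p\,\|f\|_{L^p}$, as required.

For $p\le2$, define $H_l$ like $S_l$, with each average replaced by its power $p/2$. Proposition~\ref{prop:small} gives $\|H_l\|_{L^2}^2\lesssim b_l^2p'\|f\|_{L^p}^p$. Let $H_0$ be the function $H$ of the preceding proof for the averages $\calA_s$, $s\in\pi_0(E)$. Put $H=\sum_{l\ge0}H_l$, and let $M$ be the supremum of $\calA_sf$ over $s\in\bigcup_l\pi_l(E)$. Then \eqref{eq:MH}, and hence \eqref{eq:holder}, holds with constants depending on $\alpha$ and $B$. Since $\sum_lS_l\le2M^{1-p/2}H$, the proof is complete.
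\end{proof}

\subsection{Lower bounds}
We use the standard approximation of a martingale by averages at widely separated scales.

\begin{proof}[Proof of \eqref{eq:lower}]
Let $A$ be the supremum in \eqref{eq:lower}. Let $(w_j)$ be a simple random walk with steps $\epsilon_j=\pm1$, let $T$ be a stopping time, and put $M_j=w_{j\wedge T}$. We claim that
\begin{equation}\label{eq:transfer}
\|(T\wedge n)^{1/2}\|_{L^p}\le2A\|M_n\|_{L^p}.
\end{equation}
For an integer $m\ge1$, realize the steps on $[0,1]^d$ as $\epsilon_i(x)=\operatorname{sgn}\sin(2\pi4^{im}x_1)$. Put $f=M_n\one_{[0,1]^d}$ and $t_j=2^{-(2j+1)m}$.

Expand $f$ in products of the $\epsilon_i$. A product whose indices are all at most $j$ is constant on slabs of width $2^{m-1}t_j$. So $\calA^G_{t_j}$ changes it only on a set of measure $O_G(2^{-m})$. A product with largest index $i>j$ has integral at most $4^{-im}\le2^{-m}t_j$ in absolute value over every segment parallel to the first axis. So its average is $O_G(2^{-m})$ uniformly.

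Consequently, outside a subset of $[0,1]^d$ whose measure tends to zero as $m\to\infty$, we have $|\calA^G_{t_j}f-M_j|\le1/4$ for all $0\le j\le n$. There the dyadic averages make at least $T\wedge n$ consecutive jumps of size at least $1/2$. This proves \eqref{eq:transfer}.

For $p\ge2$ take $w_0=0$, let $T$ be the hitting time of $\{-2,2\}$, and let $n=\lceil p\rceil$. Then $|M_n|\le2$ and $\Prob(T\ge n)\ge2^{-n}$. Hence $A\gtrsim\sqrt p$.

For $p\le2$ take $w_0=1$, and let $T$ be the hitting time of $\{0,R\}$ with $R=\lceil e^{p'}\rceil$. Then $\|M_n\|_{L^p}^p\le R^{p-1}\lesssim1$. Davis's inequality \cite{Dav} gives
\[
\E T^{1/2}\gtrsim\E\sup_jM_j=\sum_{j=1}^R\frac1j\ge p'.
\]
Letting $n\to\infty$ in \eqref{eq:transfer}, we get $A\gtrsim p'$.
\end{proof}

\appendix
\section{The moment map}\label{sec:moment}
Call a centered log-concave measure $\mu$ \emph{regular} if it has density $e^{-V}$ on a bounded open convex set, where $V$ is smooth and convex and all its derivatives are bounded. We use the following result; see \cite[Section 1 and Theorem 1.1]{Kla}, which builds on \cite{BB,CK}. For regular $\mu$ there is a smooth convex function $\psi$ on $\R^d$, with $\int e^{-\psi}=1$ and $\psi\to\infty$ at infinity, such that:
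\begin{enumerate}
\item if $\zeta$ has density $e^{-\psi}$, then $Y=\nabla\psi(\zeta)$ has law $\mu$;
\item $\tau=\nabla^2\psi$ is positive definite and bounded;
\item $\log\det\tau=-\psi+V(\nabla\psi)$ on $\R^d$.
\end{enumerate}
Functions of the argument of $\psi$ are evaluated at $\zeta$ inside expectations. Subscripts on $\psi$ and $V$ denote derivatives, and $(\psi^{ab})=\tau^{-1}$. Set
\[
\Gamma_{ij}=\psi^{ac}\psi^{bd}\psi_{abi}\psi_{cdj},\qquad
Lg=\psi^{ab}\partial_a\partial_bg-V_a(\nabla\psi)\,\partial_ag.
\]
Note that $\Gamma\ge0$. Integration by parts with a cutoff gives
\begin{equation}\label{eq:ibp}
\E[\psi_ig]=\E[\partial_ig]\qquad\text{for bounded $g\in C^1$ with }\E|\nabla g|<\infty.
\end{equation}
The following facts are standard, cf.\ \cite{Kla,Fat19}, and we include their short proof.

\begin{lemma}\label{lem:moment}
We have $L\tau\ge\Gamma-\tau$ and $\E\tau=\Cov\mu$, and the third derivatives of $\psi$ are square integrable against $e^{-\psi}$. If $g\in C^2$ is bounded and $Lg$ is bounded below, then $\E Lg\le0$.
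\end{lemma}

\begin{proof}
Differentiating (3) once gives $\psi^{ab}\psi_{abi}=-\psi_i+V_a\psi_{ai}$. Therefore $Lg=e^\psi\partial_a(e^{-\psi}\psi^{ab}\partial_bg)$, so $L$ is symmetric with respect to $e^{-\psi}$. Differentiating again gives $L\tau=\Gamma-\tau+\tau(\nabla^2V)\tau\ge\Gamma-\tau$. The formula for $\E\tau$ is \eqref{eq:ibp} with $g=\psi_j$.

The function $L\psi=d-V_a\psi_a$ is bounded. Let $\chi$ be smooth and non-increasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_R=\chi(\psi/R)$ and $\Xi(t)=\int_t^\infty|\chi''|$. Integration by parts gives
\[
R^{-2}\,\E\big[|\chi''(\psi/R)|\psi^{ab}\psi_a\psi_b\big]=R^{-1}\E[\Xi(\psi/R)L\psi]=O(1/R).
\]
Hence $\E|L\chi_R|\to0$ as $R\to\infty$, and so $\E[\chi_RLg]=\E[gL\chi_R]\to0$. Fatou's lemma yields $\E Lg\le0$. Taking $g=\tr\tau$ shows that $\E\tr\Gamma<\infty$. Since $|\nabla^3\psi|^2\le\|\tau\|_{\mathrm{op}}^2\tr\Gamma$, the third derivatives are square integrable.
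\end{proof}

\section{Weak variation of Gaussian averages}\label{sec:gauss}
The proof below combines the counting of crossings from \cite{PX,Bou89} with Rota's dilation \cite{Rot}, which was used for jump inequalities in \cite{MSZi}. An exponential bound for the number of crossings allows us to take the supremum over $\lambda$ inside the norm.

\begin{lemma}\label{lem:gauss}
Let $0\le\Sigma_1\le\dots\le\Sigma_n$ and $1<p<\infty$. Then
\[
\|V^{2,\infty}((P_{\Sigma_k}f)_k)\|_{L^p}\lesssim\cp\|f\|_{L^p},\qquad
\big\|\sup_k|P_{\Sigma_k}f|\big\|_{L^p}\le p'\|f\|_{L^p}.
\]
\end{lemma}

\begin{proof}
Let $M$ be a bounded continuous real martingale, with maximal function $M^*$ and total quadratic variation $T$. We first show that
\begin{equation}\label{eq:martingale}
\|V^{2,\infty}(M)\|_{L^p}\lesssim\sqrt p\,\|M^*\|_{L^p}.
\end{equation}
By the Dambis--Dubins--Schwarz theorem \cite[Chapter V]{RY}, we may assume that $M-M_0$ is a Brownian motion $w$ stopped at the stopping time $T$. Given $\lambda>0$, let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which $|w-w(\sigma_i)|=\lambda$. Put $K_\lambda=\#\{i\ge1:\sigma_i\le T\}$.

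If $|w(t)-w(s)|\ge2\lambda$, then $(s,t]$ contains some $\sigma_i$. So the $j$-th largest of any family of non-overlapping increments of $M$ is at most $4j^{-1/2}\sup_{\lambda\in2^\Z}\lambda K_\lambda^{1/2}$. It follows that
\[
V^{2,\infty}(M)\le8\sup_{\lambda\in2^\Z}\lambda K_\lambda^{1/2}.
\]

The differences $\sigma_{i+1}-\sigma_i$ are independent, and $\E\exp(-(\sigma_{i+1}-\sigma_i)/(2\lambda^2))=e^{-b}$ with $b=\log\cosh1$. By the maximal inequality for non-negative martingales, the variable
\[
E_\lambda:=\sup_{i\ge1}\Big(b(i-1)-\frac{\sigma_i-\sigma_1}{2\lambda^2}\Big)\ge0
\]
satisfies $\Prob(E_\lambda>s)\le e^{-s}$. It is independent of the event $\{\sigma_1\le T\}$, which is contained in $\{2M^*\ge\lambda\}$. Moreover,
\[
\lambda^2K_\lambda\lesssim T+\lambda^2(1+E_\lambda)\one_{\{\sigma_1\le T\}}.
\]
Bounding the supremum over $\lambda$ by an $\ell^p$ sum, we get
\[
\|V^{2,\infty}(M)\|_{L^p}\lesssim\|T^{1/2}\|_{L^p}+\sqrt p\Big(\sum_{\lambda\in2^\Z}\lambda^p\,\Prob(2M^*\ge\lambda)\Big)^{1/p}.
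\]
The second term is $O(\sqrt p\,\|M^*\|_{L^p})$. So is the first, by the Burkholder--Davis--Gundy inequality for continuous martingales, whose constant is $O(\sqrt p)$ for $p\ge1$; see \cite{BY} and \cite[Chapter IV]{RY}. This proves \eqref{eq:martingale}.

Now let $f\in C_c^\infty(\R^d)$ be real. Let $\Sigma(t)$, $0\le t\le1$, be a piecewise linear non-decreasing path from $0$ through the matrices $\Sigma_k/2$. Let $B_t$ be a continuous centered Gaussian process with independent increments and covariance $\Sigma(t)$. For each $x$, the process
\[
M_t^x=(P_{\Sigma(t)}f)(x+B_t-B_1)
\]
is a continuous martingale as $t$ decreases from $1$ to $0$, with final value $f(x-B_1)$. Also $P_{2\Sigma(t)}f(x)=\E M_t^{x+B_1}$. Since $V^{2,\infty}$ is a seminorm, Jensen's inequality and translation invariance give
\[
\int V^{2,\infty}((P_{\Sigma_k}f(x))_k)^p\,dx\le\int\E\,V^{2,\infty}(M^x)^p\,dx.
\]
The same holds for the supremum norm in place of $V^{2,\infty}$. Apply \eqref{eq:martingale} and Doob's inequality, and note that $\sqrt p\,p'=\cp$. General $f$ are handled by subadditivity and density.
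\end{proof}

\begin{thebibliography}{MNSW26}

\bibitem[BK26]{BK} K. Balasubramanian and S. Kasiviswanathan, \emph{A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures}, arXiv:2610.07728.

\bibitem[BY82]{BY} M. T. Barlow and M. Yor, \emph{Semi-martingale inequalities via the Garsia--Rodemich--Rumsey lemma, and applications to local times}, J. Funct. Anal. 49 (1982).

\bibitem[BB13]{BB} R. J. Berman and B. Berndtsson, \emph{Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties}, Ann. Fac. Sci. Toulouse Math. 22 (2013).

\bibitem[BKL26]{BKL} P. Bizeul, B. Klartag, and J. Lehec, \emph{Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture}, arXiv:2610.05474.

\bibitem[Bou86a]{Bou86a} J. Bourgain, \emph{On high dimensional maximal functions associated to convex bodies}, Amer. J. Math. 108 (1986).

\bibitem[Bou86b]{Bou86b} J. Bourgain, \emph{On the $L^p$-bounds for maximal functions associated to convex bodies in $\R^n$}, Israel J. Math. 54 (1986).

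\bibitem[Bou89]{Bou89} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES 69 (1989).

\bibitem[Bou14]{Bou14} J. Bourgain, \emph{On the Hardy--Littlewood maximal function for the cube}, Israel J. Math. 203 (2014).

\bibitem[BMSW18]{BMSW} J. Bourgain, M. Mirek, E. M. Stein, and B. Wr\'obel, \emph{On dimension-free variational inequalities for averaging operators in $\R^d$}, Geom. Funct. Anal. 28 (2018).

\bibitem[Car86]{Car} A. Carbery, \emph{An almost-orthogonality principle with applications to maximal functions associated to convex bodies}, Bull. Amer. Math. Soc. 14 (1986).

\bibitem[Cha04]{Cha} D. Chafa\"i, \emph{Entropies, convexity, and functional inequalities}, J. Math. Kyoto Univ. 44 (2004).

\bibitem[CWW85]{CWW} S.-Y. A. Chang, J. M. Wilson, and T. H. Wolff, \emph{Some weighted norm inequalities concerning the Schr\"odinger operators}, Comment. Math. Helv. 60 (1985).

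\bibitem[CK15]{CK} D. Cordero-Erausquin and B. Klartag, \emph{Moment measures}, J. Funct. Anal. 268 (2015).

\bibitem[Dav70]{Dav} B. Davis, \emph{On the integrability of the martingale square function}, Israel J. Math. 8 (1970).

\bibitem[Eld13]{Eld} R. Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. 23 (2013).

\bibitem[Fat19]{Fat19} M. Fathi, \emph{Stein kernels and moment maps}, Ann. Probab. 47 (2019).

\bibitem[Fat21]{Fat21} M. Fathi, \emph{Higher-order Stein kernels for Gaussian approximation}, Studia Math. 256 (2021).

\bibitem[FP10]{FP} N. Fournier and J. Printems, \emph{Absolute continuity for some one-dimensional processes}, Bernoulli 16 (2010).

\bibitem[JSW08]{JSW} R. L. Jones, A. Seeger, and J. Wright, \emph{Strong variational and jump inequalities in harmonic analysis}, Trans. Amer. Math. Soc. 360 (2008).

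\bibitem[Kla14]{Kla} B. Klartag, \emph{Logarithmically-concave moment measures I}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116, Springer, 2014; arXiv:1309.2767.

\bibitem[LL12]{LL} A. Lewko and M. Lewko, \emph{Estimates for the square variation of partial sums of Fourier series and their rearrangements}, J. Funct. Anal. 262 (2012).

\bibitem[MNSW26]{MNSW} M. Mirek, J. Niksi\'nski, T. Z. Szarek, and B. Wr\'obel, \emph{Dimension-free bounds for Hardy--Littlewood maximal functions over unconditional convex bodies}, arXiv:2612.25621.

\bibitem[MSZ20a]{MSZ} M. Mirek, E. M. Stein, and P. Zorin-Kranich, \emph{A bootstrapping approach to jump inequalities and their applications}, Anal. PDE 13 (2020); arXiv:1808.09048.

\bibitem[MSZ20b]{MSZi} M. Mirek, E. M. Stein, and P. Zorin-Kranich, \emph{Jump inequalities via real interpolation}, Math. Ann. 376 (2020).

\bibitem[M\"ul90]{Mul} D. M\"uller, \emph{A geometric bound for maximal functions associated to convex bodies}, Pacific J. Math. 142 (1990).

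\bibitem[PX88]{PX} G. Pisier and Q. Xu, \emph{The strong $p$-variation of martingales and orthogonal series}, Probab. Theory Related Fields 77 (1988).

\bibitem[RY99]{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem[Rot62]{Rot} G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general positive operators}, Bull. Amer. Math. Soc. 68 (1962).

\end{thebibliography}
\end{document}
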